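\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Fc{\mathcal{F}}
\def\Pc{\mathcal{P}}
\def\Bc{\mathcal{B}}
\def\Ec{\mathcal{E}}
\def\Nc{\mathcal{N}}
\def\Vc{\mathcal{V}}
\def\eps{\varepsilon}
\def\Sd{\mathbf{S^2}}
\def\Kd{\mathbf{K^2}}
\def\Hd{\mathbf{H^2}}
\def\Ld{\mathbf{L^2(0,T)}}
\def\LW{\mathbf{L^2(W)}}
\def\Lm{\mathbf{L^2}(\tilde\mu)}
\def\pf{\noindent{\bf Proof.} }
\def\ep{\hbox{ }\hfill$\Box$\medskip}

\allowdisplaybreaks

\begin{document}

\title{Reflected BSDEs with nonpositive jumps: the exact condition on the barrier, and the order of the penalization limits}
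\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the upper barriers $U$ for which the reflected backward stochastic differential equation with nonpositive jumps has a minimal solution for every terminal condition and generator. They are those lying above a square-integrable semimartingale whose value just before each Poisson jump is at least the value of $U$ just after it. For any other barrier, a generic generator admits no solution. This removes the supersolution assumption from the existence theorem of Choukroun, Cosso and Pham, and replaces their regularity assumption by a necessary and sufficient condition. We also answer two questions that they left open. Under their assumptions, the limits in the double penalization commute and the dual game has a value at every positive time, while both properties can fail at time zero. If discount rates need only be bounded along each path, the game has a value whenever the equation is solvable.
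\end{abstract}

\noindent{\bf Key words:} BSDE with constrained jumps, reflected BSDE, Mokobodzki condition, double penalization, controller-and-stopper game.

\medskip

\noindent{\bf MSC Classification:} 60H10, 60H30, 60G40, 49N70.

\section{Introduction}

Two kinds of constraints have been added to the backward stochastic differential equations (BSDEs) of Pardoux and Peng \cite{PP}. Reflection on a barrier \cite{EK} leads to optimal stopping. A sign constraint on the jump component, for equations driven by a Brownian motion and a Poisson random measure, leads to impulse control \cite{KMPZ} and to fully nonlinear Hamilton-Jacobi-Bellman equations \cite{KP}.

In order to represent controller-and-stopper games, Choukroun, Cosso and Pham \cite{CCP} imposed both: the solution stays below a barrier $U$, and does not jump upwards at the jump times $T_k$ of the Poisson measure. The two constraints push in opposite directions, which makes existence delicate. Theorem 3.1 of \cite{CCP} gives a minimal solution under two assumptions. The first, {\bf (H0)}, asks for a solution of the constrained equation without barrier. The second, {\bf (H1)}, forces $U$ to be an It\^o process, and requires moments of order $p>2$ of its coefficients and of the generator, uniformly over all changes of the jump intensity. The proof penalizes the two constraints and removes the penalizations in a fixed order. Remarks 3.2 and 4.1 of \cite{CCP} leave open whether this order matters, and whether the associated dual game has a value.

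The closest subsequent work is due to Perninge. In \cite{Per23}, for c\`adl\`ag barriers with a left semicontinuity property at predictable times, he identifies the limit of the penalized solutions as a nonlinear Snell envelope. In \cite{Per26a,Per26b} he uses this envelope to solve path-dependent controller-and-stopper games. These results describe the value process, and do not assert that it solves the reflected equation. We shall see that it need not. Earlier, Peng and Xu \cite{PX} treated an upper barrier together with a constraint on the Brownian integrand. They observed that constraints involving $Y$ can be handled if one solution is known in advance. For BSDEs with two barriers, existence is governed by Mokobodzki's condition, which asks for a semimartingale between the barriers, see \cite{CK,HO}.

Our main result, Theorem \ref{T:main}, shows that the following condition plays this role here:
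\begin{quote}
{\bf (HM)} There is a square-integrable semimartingale $S$ such that $S\le U$, and $U_{T_k}\le S_{T_k-}$ at every jump time $T_k\le T$.
\end{quote}
If {\bf (HM)} holds, a minimal solution exists for all terminal conditions and generators, without {\bf (H0)} or {\bf (H1)}. If it fails, the square-integrable perturbations of any given generator for which a solution exists form a meagre set. For bounded barriers, {\bf (HM)} remains necessary when only data satisfying {\bf (H0)} are allowed. For continuous barriers, it says that $U$ itself is a square-integrable semimartingale. We also give necessary and sufficient conditions for one fixed set of data (Theorem \ref{T:fixed}).

Sufficiency comes from Tanaka's formula, because the two nondecreasing processes act on opposite sides of $S$. Necessity is less immediate, since the equation has no lower barrier. We create one by adding to the generator a large reward, triggered by jumps that fall in a small but well-distributed set of times. The reward has a small norm, but the jump constraint must hold at unlikely jump times too.

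We then answer the two open questions. Under {\bf (H1)}, the error due to the penalization of the barrier with parameter $n$ is at most $C/(n\sqrt t)$ in $L^2$, uniformly in the other parameter. The limits therefore commute for $t>0$, and the dual game has a value for $t>0$ as well (Theorems \ref{T:order} and \ref{T:game}). At $t=0$ both statements are false in general, even under {\bf (H0)} and {\bf (H1)} (Proposition \ref{P:gap}). The value is restored, for every solvable equation, by allowing discount rates that are bounded only along each path.

Section 2 sets up the equation and the assumptions. Section 3 treats existence for fixed data, and Section 4 characterizes the barriers. Section 5 deals with the order of the limits and the dual game. Section 6 applies the results to regime-switching diffusions, where call and put payoffs are now covered and Lipschitz continuity of the payoff is shown to be insufficient. Section 7 concludes. The appendix contains the It\^o-Tanaka inequalities and the comparison results used throughout.

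\section{The equation and the conditions on the barrier}

We work in the setting of \cite{CCP}. A complete probability space carries a $d$-dimensional Brownian motion $W$ and an independent Poisson random measure $\mu$ on $\R_+\times A$, where $A\subset\R^q$ is compact. The intensity of $\mu$ is $\lambda(da)dt$ with $0<\lambda(A)<\infty$, and $\tilde\mu$ is the compensated measure. The filtration $(\Fc_t)$ is the completed natural one, $T>0$ is the horizon, and $\Pc$ is the predictable $\sigma$-field. We write $(x)_+=\max(x,0)$, and $Y_-$ for the process of left limits of $Y$. The abbreviation a.e.\ refers to $d\P\otimes dt$ or to $d\P\otimes dt\otimes\lambda(da)$. We use the following spaces of processes on $[0,T]$:
\begin{itemize}
\item $\Sd$: c\`adl\`ag adapted processes $Y$ with $\E\sup_t|Y_t|^2<\infty$.
\item $\Ld$ and $\LW$: predictable processes in $L^2(d\P\otimes dt)$, valued in $\R$ and in $\R^d$.
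\item $\Lm$: $\Pc\otimes\Bc(A)$-measurable maps in $L^2(d\P\otimes dt\otimes\lambda(da))$.
\item $\Kd$: nondecreasing predictable elements of $\Sd$ starting from $0$.
\item $\Hd$: processes of the form
\begin{equation}\label{H2}
D_t=D_0+B_t+\int_0^t\zeta_s\,dW_s+\int_0^t\!\!\int_A\Lambda_s(a)\,\mu(ds,da),
\end{equation}
with $D_0\in\R$, $B\in\Kd-\Kd$, $\zeta\in\LW$ and $\Lambda\in\Lm$.
\end{itemize}
By martingale representation, $\Hd$ is the usual space of square-integrable semimartingales.

Let $(T_k,\alpha_k)_{k\ge1}$ be the atoms of $\mu$ in chronological order, and $T_0=0$. Statements about $T_k$ are meant almost surely on $\{T_k\le T\}$. Since the $T_k$ are totally inaccessible, (\ref{H2}) gives $D_{T_k}=D_{T_k-}+\Lambda_{T_k}(\alpha_k)$. For a $\Pc\otimes\Bc(A)$-measurable map $H$, the compensation formula applied to $(H)_+$ shows that
\begin{equation}\label{comp}
H_{T_k}(\alpha_k)\le0\ \text{ for all }k\ge1\quad\Longleftrightarrow\quad H\le0\ \text{ a.e.}
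\end{equation}

By \emph{data} we mean a triple $(\xi,F,U)$ satisfying the standing assumptions of \cite{CCP}. Thus $\xi\in L^2(\Fc_T)$, $U\in\Sd$ and $\xi\le U_T$. The generator $F(t,y,z,\ell)$ is measurable for the product of $\Pc$ and the Borel $\sigma$-field of $\R\times\R^d\times L^2(\lambda)$, is Lipschitz in $(y,z,\ell)$ with a constant $C_F\ge0$, and has $F(\cdot,0,0,0)\in\Ld$. Of the monotonicity condition in \cite{CCP} we only need the following consequence: for some $C_\gamma>0$,
\begin{equation}\label{mono}
F(t,y,z,\ell)-F(t,y,z,\ell')\le C_\gamma\int_A(\ell(a)-\ell'(a))_+\,\lambda(da).
\end{equation}
In particular, $F$ is nondecreasing in $\ell$.

A \emph{solution} for $(\xi,F,U)$ is an element $(Y,Z,L,K^+,K^-)$ of $\Sd\times\LW\times\Lm\times\Kd\times\Kd$ such that, for $0\le t\le T$,
\begin{align}
Y_t={}&\xi+\int_t^TF(s,Y_s,Z_s,L_s)\,ds+(K_T^+-K_t^+)-(K_T^--K_t^-)\nonumber\\
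&-\int_t^TZ_s\,dW_s-\int_t^T\!\!\int_AL_s(a)\,\mu(ds,da),\label{BSDE}
\end{align}
and
\begin{gather}
L\le0\quad\text{a.e.},\label{Lcons}\\
Y\le U,\qquad\int_0^T(U_{t-}-Y_{t-})\,dK_t^-=0.\label{Sko}
\end{gather}
It is \emph{minimal} if $Y\le\tilde Y$ for every solution $(\tilde Y,\tilde Z,\tilde L,\tilde K^+,\tilde K^-)$. We often refer to a solution by its first component. By (\ref{comp}), the constraint (\ref{Lcons}) means that $Y_{T_k}\le Y_{T_k-}$ for all $k$.

Let $\Vc_m$ be the set of $\Pc\otimes\Bc(A)$-measurable maps with values in $(0,m]$, and $\Vc=\bigcup_m\Vc_m$. For $\nu\in\Vc$ and a bounded predictable $\R^d$-valued process $\beta$, let $\P^{\nu,\beta}$ be the probability measure with density process
\[
M=\Ec\Big(\int_0^\cdot\beta\,dW\Big)\,\Ec\Big(\int_0^\cdot\!\!\int_A(\nu-1)\,d\tilde\mu\Big),
\]
and set $\P^\nu=\P^{\nu,0}$. For stopping times $\tau\le T$, the quantity $\E[(M_T/M_\tau)^2\,|\,\Fc_\tau]$ is bounded by a constant depending only on $T$, $\lambda(A)$ and the bounds of $\nu$ and $\beta$. By Girsanov's theorem and the Cauchy-Schwarz inequality, the integrals of elements of $\LW$ against $dW-\beta\,dt$, and of elements of $\Lm$ against $\mu-\nu\lambda(da)dt$, are therefore true $\P^{\nu,\beta}$-martingales.

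The two assumptions of \cite{CCP} read as follows.

\medskip
\noindent{\bf (H0)} The system (\ref{BSDE})-(\ref{Lcons}) has a solution with $K^-=0$.

\medskip
\noindent{\bf (H1)} $U$ is the pointwise nonincreasing limit of processes $U^k=U_0^k+\int_0^\cdot\upsilon^k\,ds+\int_0^\cdot\vartheta^k\,dW$, with $\upsilon^k\in\Ld$ and $\vartheta^k\in\LW$. Moreover, for some $p>2$, the processes $\psi^k=(U^k,\upsilon^k,\vartheta^k,F(\cdot,0,0,0))$ satisfy
\[
\sup_k\int_0^T\E\Big[\esssup_{\nu\in\Vc}\E^\nu\big[\sup_{t\le s\le T}|\psi^k_s|^p\,\big|\,\Fc_t\big]\Big]dt<\infty .
\]

\noindent We replace both by a condition on the barrier alone.

\medskip
\noindent{\bf (HM)} There exists $S\in\Hd$ such that $S\le U$ on $[0,T]$, and $U_{T_k}\le S_{T_k-}$ for all $k\ge1$.

\begin{Lemma}\label{L:HM}
{\rm (i)} If $U\in\Hd$ and $U_{T_k}\le U_{T_k-}$ for all $k$, then {\bf (HM)} holds.

\noindent{\rm (ii)} If $U_{T_k}=U_{T_k-}$ for all $k$, then {\bf (HM)} is equivalent to $U\in\Hd$.

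\noindent{\rm (iii)} Under {\bf (H1)} there are $\upsilon\in\Ld$ and $\vartheta\in\LW$ such that
\begin{equation}\label{Ito}
U_t=U_0+\int_0^t\upsilon_s\,ds+\int_0^t\vartheta_s\,dW_s,\qquad 0\le t\le T.
\end{equation}
In particular, {\bf (H1)} implies {\bf (HM)}.
\end{Lemma}

\pf For (i), take $S=U$. In the situation of (ii), {\bf (HM)} and (\ref{comp}) give $U_-\le S_-$ a.e., hence $U=S$ on $[0,T)$. The difference $U-S=(U_T-S_T)1_{\{T\}}$ belongs to $\Kd$, because $\Fc_T=\Fc_{T-}$.

Under {\bf (H1)}, the sequence $(\upsilon^k,\vartheta^k)$ is bounded in $\Ld\times\LW$. By Mazur's lemma, convex combinations of its tails converge, in norm and a.e., to some $(\upsilon,\vartheta)$. The same combinations of the $U^k$ converge pointwise to $U$, which gives (\ref{Ito}). \ep

\section{Existence by penalization of the jump constraint}

For any data, the reflected BSDE without jump constraint, that is (\ref{BSDE}) and (\ref{Sko}) with $K^+=0$, has a unique solution $(Y,Z,L,K^-)$ in $\Sd\times\LW\times\Lm\times\Kd$, see \cite{HO,QS}. By the standard a priori estimate, if $F$ is replaced by $F+f$, then $L\in\Lm$ depends continuously on $f\in\Ld$.

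For $m\in\N$, let $(Y^m,Z^m,L^m,K^{m,-})$ be the solution of this reflected BSDE for the generator
\[
F_m(t,y,z,\ell)=F(t,y,z,\ell)+m\int_A(\ell(a))_+\,\lambda(da),
\]
which satisfies (\ref{mono}) with the constant $C_\gamma+m$. Put $K_t^{m,+}=m\int_0^t\int_A(L_s^m(a))_+\lambda(da)ds$. Then $(Y^m,Z^m,L^m,K^{m,+},K^{m,-})$ satisfies (\ref{BSDE}) and (\ref{Sko}). Lemma \ref{L:comparison}, applied with the generator $F_m$, gives
\begin{equation}\label{monom}
Y^0\le Y^m\le Y^{m+1}\le U,\qquad dK^{m,-}\le dK^{m+1,-}.
\end{equation}
Since $F_m=F$ when $\ell\le0$, the same lemma shows that every solution $\tilde Y$ for $(\xi,F,U)$ satisfies
\begin{equation}\label{minim}
Y^m\le\tilde Y,\qquad dK^{m,-}\le d\tilde K^-.
\end{equation}
By (\ref{monom}), and with no further assumption, $(Y^m)$ is bounded in $\Sd$ and has a limit
\[
V_t:=\lim_{m\to\infty}\uparrow Y_t^m\le U_t .
\]
We prove the uniform estimates up to a stopping time, as this is needed in Section 4.

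\begin{Lemma}\label{L:est}
Let $\rho\le T$ be a stopping time, and set
\[
e_m=\|Z^m1_{[0,\rho]}\|_{\LW}+\|L^m1_{[0,\rho]}\|_{\Lm},\qquad k_m^\pm=\|K_\rho^{m,\pm}\|_{L^2}.
\]
The three sequences $(e_m)$, $(k_m^+)$ and $(k_m^-)$ are bounded in each of the following cases:
\begin{itemize}
\item[\rm(a)] one of $(k_m^+)$ and $(k_m^-)$ is bounded;
\item[\rm(b)] there is $S\in\Hd$ such that $S\le U$, and $V_{T_k}\le S_{T_k-}$ on $\{T_k\le\rho\}$ for all $k$.
\end{itemize}
\end{Lemma}

\pf The constants below do not depend on $m$. Equation (\ref{BSDE}) between $0$ and $\rho$ gives
\[
|k_m^+-k_m^-|\le C(1+e_m).
\]
Apply (\ref{ItoIneq}) on $[0,\rho]$ with $D=Y^m$ and $\phi(y)=y^2$. Since $(y+\ell)^2-y^2\ge\ell^2/2-2y^2$ and $(Y^m)$ is bounded in $\Sd$, we get
\[
e_m^2\le C(1+e_m+k_m^++k_m^-).
\]
It therefore suffices to show that $\min(k_m^+,k_m^-)\le C(1+e_m)$. This settles case (a).

In case (b), let $D=S-Y^m$. On $\{T_k\le\rho\}$ we have $Y^m_{T_k-}+L^m_{T_k}(\alpha_k)\le S_{T_k-}$. By (\ref{comp}), $L^m\le D_-$ a.e.\ on $[0,\rho]$. So on this interval $dK^{m,+}$ is carried by $\{D_->0\}$. On that set $Y_-^m<S_-\le U_-$, so $dK^{m,-}$ does not charge it. Tanaka's inequality (\ref{Tanaka}) now reads
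\[
K_\rho^{m,+}\le(D_\rho)_+-\int_{(0,\rho]}1_{\{D_{s-}>0\}}\Big(dS_s+F(s,Y^m_s,Z^m_s,L^m_s)\,ds-Z_s^m\,dW_s-\int_AL^m_s(a)\,\mu(ds,da)\Big).
\]
As $S\in\Hd$, the right-hand side has $L^2$ norm at most $C(1+e_m)$. \ep

The next lemma takes the place of the monotonic limit theorem. Its second step is the truncation argument of Boccardo and Murat \cite{BM}, and the argument for right-continuity in its third step is Peng's \cite{Peng}.

\begin{Lemma}\label{L:limit}
Suppose that the sequences of Lemma \ref{L:est} are bounded for $\rho=T$. Then there is a minimal solution $(Y,Z,L,K^+,K^-)$ with the following properties:
\begin{itemize}
\item[\rm(i)] $Y=V$, and $dK^-\le d\tilde K^-$ for every solution $\tilde Y$;
\item[\rm(ii)] $L^m\to L$ strongly in $\Lm$, and $Z^m\to Z$ weakly in $\LW$ and strongly in $L^p(d\P\otimes dt)$ for $1\le p<2$;
\item[\rm(iii)] $K^{m,-}\to K^-$ in $\Sd$, and $K_t^{m,+}\to K_t^+$ weakly in $L^2(\Fc_t)$ for every $t$.
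\end{itemize}
\end{Lemma}

\pf \emph{Step 1. The processes $K^-$ and $L$.} By (\ref{monom}), $K^{m,-}$ converges to some $K^-\in\Kd$, in $\Sd$ and almost surely in total variation. The map $Y_-^m+L^m$ takes the value $Y_{T_k}^m$ at $(T_k,\alpha_k)$, so by (\ref{comp}) it is a.e.\ nondecreasing in $m$. Thus $(Y^m_-+L^m)$ and $(Y^m_-)$ are bounded monotone sequences in $\Lm$. Both converge in norm, and so $L^m$ converges in norm to some $L$. Since $\E\int_0^T\int_A(L^m)_+\,d\lambda\,dt\le k_m^+/m$, we have $L\le0$ a.e.

\emph{Step 2. The process $Z$.} For $\delta>0$, define $\phi$ by $\phi(0)=\phi'(0)=0$ and $\phi''=1_{[-\delta,\delta]}$. Then $\phi\ge0$ and $|\phi'|\le\delta$. Apply (\ref{ItoIneq}) to $D=Y^{m'}-Y^m$, which vanishes at $T$. The uniform bounds give
\[
\E\int_0^T1_{\{|D_t|\le\delta\}}|Z_t^{m'}-Z_t^m|^2\,dt\le C\delta ,
\]
with $C$ independent of $m$, $m'$ and $\delta$. Hence
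\[
\E\int_0^T|Z_t^{m'}-Z_t^m|\,dt\le C\sqrt\delta+C\Big(\int_0^T\P(|Y_t^{m'}-Y_t^m|>\delta)\,dt\Big)^{1/2}.
\]
The last term tends to $0$ as $m,m'\to\infty$. So $(Z^m)$ is a Cauchy sequence in $L^1(d\P\otimes dt)$. It is bounded in $\LW$, and (ii) follows. Consequently $F(\cdot,Y^m,Z^m,L^m)$ converges to $F(\cdot,V,Z,L)$, strongly in $L^1(d\P\otimes dt)$ and weakly in $L^2(d\P\otimes dt)$.

\emph{Step 3. The process $K^+$.} Consider the c\`adl\`ag process
\[
R_t=V_0-\int_0^tF(s,V_s,Z_s,L_s)\,ds+K_t^-+\int_0^tZ_s\,dW_s+\int_0^t\!\!\int_AL_s(a)\,\mu(ds,da),
\]
and put $K^+=R-V$. By (\ref{BSDE}) and the previous steps, $K_t^{m,+}\to K_t^+$ weakly in $L^2$. Choose convex combinations of the tails of $(Z^m)$ that converge to $Z$ in $\LW$. Along a subsequence, the same combinations of the $Y^m+K^{m,+}$ converge to $R$ uniformly in $t$, almost surely. Those of the $K^{m,+}$ then converge pointwise to $K^+$. Hence $K^+$ is nondecreasing and predictable.

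It follows that $V=R-K^+$ has left and right limits, with $V_{t+}\le V_t$. On the other hand, $V_{t+}\ge\sup_mY^m_{t+}=V_t$. So $V\in\Sd$, $K^+\in\Kd$, and (\ref{BSDE}) holds with $Y=V$.

\emph{Step 4. Reflection and minimality.} Since $0\le U_--Y_-\le U_--Y^m_-$, we have $\int_0^T(U_{t-}-Y_{t-})dK_t^{m,-}=0$. Convergence in total variation gives (\ref{Sko}). Minimality and (i) follow from (\ref{minim}). \ep

\begin{Theorem}\label{T:fixed}
For any data $(\xi,F,U)$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] there is a minimal solution;
\item[\rm(b)] there is a solution;
\item[\rm(c)] there is $S\in\Hd$ such that $S\le U$, and $V_{T_k}\le S_{T_k-}$ for all $k$;
\item[\rm(d)] $\sup_m\E|K_T^{m,+}|^2<\infty$.
\end{itemize}
In this case the conclusions of Lemma \ref{L:limit} hold. These conditions are satisfied under {\bf (HM)}.
\end{Theorem}

\pf Clearly (a) implies (b). If $\tilde Y$ is a solution, then $V_{T_k}\le\tilde Y_{T_k}\le\tilde Y_{T_k-}$ by (\ref{minim}), so (c) holds with $S=\tilde Y$. Lemma \ref{L:est}(b) shows that (c) implies (d). Lemmas \ref{L:est}(a) and \ref{L:limit} show that (d) implies (a). Finally, {\bf (HM)} implies (c), since $V\le U$. \ep

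\begin{Remark}
{\rm The equivalence of (a) and (b) is the analogue of the observation of \cite{PX} recalled in the introduction. A particular triple can be solvable although {\bf (HM)} fails. For instance, if all the data are adapted to the Brownian filtration, then $L^0=0$ and $Y^0$ is a solution. The next section shows that such triples are exceptional.}
\end{Remark}

\section{Characterization of the admissible barriers}

Fix data $(\xi,F,U)$, and set
\[
U^\xi_s=U_s1_{\{s<T\}}+\xi1_{\{s=T\}},\qquad h_s=|F(s,0,0,0)|+C_F(|Y_s^0|+|U_s|).
\]
For a stopping time $\tau\le T$ and a nonnegative $f\in\Ld$, define
\[
\chi(\tau,f)=\sup_{\tau\le s\le T}\Big(U_\tau-U_s^\xi+\int_\tau^s(h_r-f_r)\,dr\Big).
\]
These random variables are nonnegative, and are dominated by $2\sup_t|U_t|+|\xi|+\int_0^Th_r\,dr\in L^2$. We write $\chi(\tau,j)$ when $f$ is the constant $j$. By right-continuity of $U$,
\begin{equation}\label{chi}
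\chi(\tau,j)\downarrow0\quad\text{on }\{\tau<T\},\quad\text{as }j\to\infty .
\end{equation}
We first show that a large reward after $\tau$ brings any solution close to the barrier at $\tau$.

\begin{Lemma}\label{L:force}
There is a constant $C_0$, depending only on $T$, $\lambda(A)$, $C_F$ and $C_\gamma$, such that for every nonnegative $f\in\Ld$, every solution $Y$ for $(\xi,F+f,U)$ and every stopping time $\tau\le T$,
\[
Y_\tau\ge U_\tau-C_0\,\E\big[\chi(\tau,f)^2\,\big|\,\Fc_\tau\big]^{1/2}.
\]
\end{Lemma}

\pf Adding $\int_0^\cdot f\,ds$ to $K^+$ turns $Y$ into a solution for $(\xi,F,U)$, so $Y^0\le Y\le U$. As $L\le0$, condition (\ref{mono}) gives
\[
F(s,Y_s,Z_s,L_s)\ge-h_s+\beta_s\cdot Z_s+\int_A\nu L_s(a)\,\lambda(da),
\]
with $\nu\equiv C_\gamma$ and $\beta=-C_F1_{\{Z\ne0\}}Z/|Z|$. For $\eps>0$, let $\rho=\inf\{s\ge\tau:Y_s\ge U_s-\eps\}\wedge T$. Then $K_\rho^-=K_\tau^-$ by (\ref{Sko}), and $Y_\rho\ge U^\xi_\rho-\eps$. Write the equation between $\tau$ and $\rho$, drop $K^+$, and take conditional expectations:
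\[
Y_\tau\ge\E^{\nu,\beta}\Big[U_\rho^\xi-\eps+\int_\tau^\rho(f_r-h_r)\,dr\,\Big|\,\Fc_\tau\Big]\ge U_\tau-\eps-\E^{\nu,\beta}[\chi(\tau,f)\,|\,\Fc_\tau].
\]
Let $\eps\to0$, and use the Bayes formula and the Cauchy-Schwarz inequality. \ep

A reward of small norm cannot be large after every jump. The next lemma shows that it is enough to reward the jumps that fall in a thin set of times. Its proof rests on Fej\'er's lemma on rapidly oscillating functions.

\begin{Lemma}\label{L:thin}
Let $(\eps_j)_{j\ge1}$ be any sequence in $(0,1)$. There are $T$-periodic Borel sets $E_j\subset\R$, with $E_j\cap[0,T]$ of measure $\eps_jT$, that have the following property. Let $x\in\R$, let $\rho\le T$ be a stopping time, and let $f\in\Ld$ be nonnegative and such that
\begin{equation}\label{reward}
\chi(T_k,f)\le\chi(T_k,j)\quad\text{on }\{T_k\le\rho,\ T_k-x\in E_j\},\quad\text{for all }j\ge k\ge1 .
\end{equation}
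Then every solution $Y$ for $(\xi,F+f,U)$ satisfies $U_{T_k}\le Y_{T_k-}$ on $\{T_k\le\rho\}$, for all $k$.
\end{Lemma}

\pf \emph{Step 1. Values after a jump.} Put $\tau_k=T_k\wedge T$ and
\[
\eta_k^j=U_{\tau_k}-C_0\,\E\big[\chi(\tau_k,j)^2\,\big|\,\Fc_{\tau_k}\big]^{1/2}.
\]
These variables are bounded in $L^2$. By (\ref{chi}), and since $\P(T_k=T)=0$, we have $\eta_k^j\uparrow U_{T_k}$ on $\{T_k\le T\}$ as $j\to\infty$. Let $\Lambda^{j,k}$ be the jump integrand in the representation of the martingale $M^{j,k}_t=\E[\eta_k^j\,|\,\Fc_t]$, and set
\[
\Psi^j_t(a)=\sum_{k\ge1}\big(M^{j,k}_{t-}+\Lambda_t^{j,k}(a)\big)1_{(T_{k-1},T_k]}(t).
\]
This map is $\Pc\otimes\Bc(A)$-measurable, and $\Psi^j_{T_k}(\alpha_k)=\eta_k^j$. By (\ref{comp}), $\Psi^j$ is a.e.\ nondecreasing in $j$. Moreover,
\[
\E\int_0^T\!\!\int_A|\Psi^j_t(a)|\,\lambda(da)dt=\sum_k\E\big[|\eta_k^j|1_{\{T_k\le T\}}\big]\le C\sum_k\P(T_k\le T)^{1/2}<\infty .
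\]

\emph{Step 2. Choice of the sets.} For $\eps\in(0,1)$ and $n\ge1$, let $E(\eps,n)$ be the set of $r\in\R$ such that the fractional part of $nr/T$ is less than $\eps$. On $L^1([0,T])$, consider the seminorm
\[
p_{\eps,n}(\psi)=\sup_{x\in\R,\ 0\le s\le t\le T}\Big|\int_s^t\big(\eps^{-1}1_{E(\eps,n)}(r-x)-1\big)\psi(r)\,dr\Big| .
\]
We have $p_{\eps,n}(\psi)\le T/n$ when $\psi$ is the indicator of an interval. In general,
\[
p_{\eps,n}(\psi)\le\eps^{-1}\|\psi\|_{L^1},\qquad p_{\eps,n}(\psi)\le2T\|\psi\|_{L^\infty}.
\]
Approximation by step functions gives two conclusions. If $\psi\in L^1$ and $\eps$ is fixed, then $p_{\eps,n}(\psi)\to0$ as $n\to\infty$. If $\psi$ is c\`adl\`ag, this convergence is uniform in $\eps$.

By the first conclusion and dominated convergence, we can choose $n_j\ge j$ such that
\[
\E\int_Ap_{\eps_j,n_j}(\Psi^j_\cdot(a))\,\lambda(da)\le2^{-j}.
\]
Set $E_j=E(\eps_j,n_j)$. Then $p_{\eps_j,n_j}(\Psi^j_\cdot(a))\to0$ for $\P\otimes\lambda$-almost every $(\omega,a)$. By the second conclusion, $p_{\eps_j,n_j}(\psi)\to0$ for every c\`adl\`ag $\psi$.

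\emph{Step 3. Averaging.} Let $x$, $\rho$, $f$ and $Y$ be as in the statement. Fix $k$, and write $w_j(r)=\eps_j^{-1}1_{E_j}(r-x)$. The event in (\ref{reward}) belongs to $\Fc_{\tau_k}$. On this event, for $j\ge k$, Lemma \ref{L:force} and the jump constraint give
\[
\Psi^j_{T_k}(\alpha_k)=\eta^j_k\le Y_{T_k}\le Y_{T_k-}.
\]
By (\ref{comp}), $w_j\Psi^j\le w_jY_-$ a.e.\ on $(T_{k-1},T_k\wedge\rho]$. Hence, for almost every $(\omega,a)$, every $[s,t]\subset(T_{k-1},T_k\wedge\rho]$ and every $i$,
\[
\int_s^t\Psi^i_r(a)\,dr\le\liminf_j\int_s^t\Psi_r^j(a)\,dr=\liminf_j\int_s^tw_j(r)\Psi_r^j(a)\,dr\le\lim_j\int_s^tw_j(r)Y_r\,dr=\int_s^tY_r\,dr .
\]
So $\Psi^i\le Y_-$ a.e.\ on the whole interval $(T_{k-1},T_k\wedge\rho]$. By (\ref{comp}) again, $\eta_k^i\le Y_{T_k-}$ on $\{T_k\le\rho\}$. It remains to let $i\to\infty$. \ep

We come to the main result.

\begin{Theorem}\label{T:main}
Let $U\in\Sd$.
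\begin{itemize}
\item[\rm(i)] If {\bf (HM)} holds, then all data $(\xi,F,U)$ admit a minimal solution, with the properties listed in Lemma \ref{L:limit}.
\item[\rm(ii)] If {\bf (HM)} fails, then for all data $(\xi,F,U)$, the set of $f\in\Ld$ such that $(\xi,F+f,U)$ admits a solution is meagre in $\Ld$.
\item[\rm(iii)] If {\bf (HM)} fails and $U$ is bounded, then there is a nonnegative $f\in\Ld$ such that the data $(U_T,f,U)$ satisfy {\bf (H0)} and admit no solution.
\end{itemize}
\end{Theorem}

\pf Assertion (i) is contained in Theorem \ref{T:fixed}. For the other two, given the sets of Lemma \ref{L:thin}, we use the $T$-periodic function
\[
J=\sum_{j\ge1}j\,1_{E_j}.
\]

(ii) Choose $(\eps_j)$ with $\sum_jj\sqrt{\eps_j}<\infty$, and let $f_t=\sum_{k\ge1}J(T_k)1_{\{T_k<t\}}$. This process is predictable, and
\[
\|f\|_{\Ld}\le C\|J\|_{L^2([0,T])}\le C\sqrt T\sum_jj\sqrt{\eps_j},
\]
where $C$ depends only on $T$ and $\lambda(A)$. So the norm of $f$ can be made arbitrarily small. If $T_k\in E_j$, then $f\ge j$ on $(T_k,T]$. Thus (\ref{reward}) holds with $x=0$ and $\rho=T$. A solution $Y$ for $(\xi,F+f,U)$ would then give {\bf (HM)} with $S=Y$, so there is none.

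The same argument applies to $F+f_0$, for any $f_0\in\Ld$. Hence the perturbations for which there is no solution are dense. For a general $f\in\Ld$, let $\Phi(f)$ be the supremum in Theorem \ref{T:fixed}(d) for the data $(\xi,F+f,U)$. It is a supremum of continuous functions of $f$, so the sets $\{\Phi\le N\}$, $N\in\N$, are closed. By Theorem \ref{T:fixed}, their union is the set of perturbations for which a solution exists. Its complement being dense, each $\{\Phi\le N\}$ has empty interior.

(iii) Let $|U|\le c/2$, with $c>0$. We apply Lemma \ref{L:thin} to the data $(U_T,0,U)$, for which $h=0$ and $U^\xi=U$, and to a sequence with $\sum_jj\eps_j\le1/2$. This time the reward is paid only once. For $x\in[0,T]$, let $\rho^x$ be the first $T_k\le T$, $k\ge1$, such that $J(T_k-x)\ge k$, and $\rho^x=\infty$ if there is none. On $\{\rho^x\le T\}$, put $J^x=J(\rho^x-x)$, which is almost surely finite, and
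\[
f^x_t=J^x\,1_{\{\rho^x<t\le\rho^x+c/J^x\}}.
\]
On $\{\rho^x=\infty\}$, put $f^x=0$. Then $f^x$ is predictable, $\int_0^Tf^x_t\,dt\le c$, and
\[
\E\int_0^T|f_t^x|^2dt\le c\,\E\sum_{k\ge1}J(T_k-x)1_{\{T_k\le T\}}\le c\,\lambda(A)T/2 .
\]
The process equal to $3c/2-\int_0^tf^x_s\,ds$ for $t<T$, and to $U_T$ at $T$, shows that $(U_T,f^x,U)$ satisfies {\bf (H0)}.

Suppose that $T_k\le\rho^x\wedge T$ and $T_k-x\in E_j$, with $j\ge k$. Then $T_k=\rho^x$, and $\int_{T_k}^sf^x_r\,dr\ge\min(j(s-T_k),c)$ for $s\ge T_k$. Since $U_{T_k}-U_s\le c$, condition (\ref{reward}) holds for $f^x$ with $\rho=\rho^x\wedge T$.

Assume, for a contradiction, that $(U_T,f^x,U)$ has a solution $S^x$ for every $x$. By Lemma \ref{L:thin}, $U_{T_k}\le S^x_{T_k-}$ on $\{T_k\le\rho^x\wedge T\}$. By (ii), there are data $(\xi,F,U)$ without a solution. Let $(K^{m,+})$ be their penalization sequence. Lemma \ref{L:est}(b), with $S=S^x$, gives
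\[
Q(x):=\sup_m\E\big[|K_T^{m,+}|^21_{\{\rho^x=\infty\}}\big]<\infty\qquad\text{for every }x\in[0,T].
\]
We now average over $x$. Let $\pi$ be the uniform probability on $[0,T]$. Since $J$ is $T$-periodic, for every $\omega$,
\[
\pi\{x:\rho^x(\omega)\le T\}\le\sum_{k\ge1}\pi\{J\ge k\}=\int J\,d\pi\le\frac12 .
\]
The function $Q$ is measurable, so there is $N$ with $\pi\{Q\le N\}\ge3/4$. By Fubini's theorem, for every $m$,
\[
N\ge\E\Big[|K_T^{m,+}|^2\,\pi\{x:Q(x)\le N,\ \rho^x=\infty\}\Big]\ge\frac14\,\E|K_T^{m,+}|^2 .
\]
By Theorem \ref{T:fixed}, $(\xi,F,U)$ has a solution, which is a contradiction. \ep

\section{Order of the limits and dual game representation}

\subsection{The double penalization}

As in \cite{CCP}, let $(Y^{n,m},Z^{n,m},L^{n,m})$ be the solution of the BSDE (\ref{BSDE}) with $K^\pm=0$ and with the generator $F_m(t,y,z,\ell)-n(y-U_t)_+$. It exists and is unique by \cite{TL}. By Lemma \ref{L:comparison}, $Y^{n,m}$ is nonincreasing in $n$ and nondecreasing in $m$, and $Y^{n,m}\ge Y^m$. In \cite{CCP} the minimal solution is obtained as $\lim_m\lim_nY^{n,m}$. The question is whether it equals
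\[
\hat Y_t:=\lim_{n\to\infty}\lim_{m\to\infty}Y_t^{n,m}.
\]
For a measurable process $\psi$, let $\|\psi\|_t$ be the essential supremum of $|\psi|$ on $[t,T]$ for Lebesgue measure, and set
\[
\Nc_t(\psi)=\esssup_{\nu\in\Vc}\E^\nu\big[\|\psi\|_t^2\,\big|\,\Fc_t\big]\in[0,\infty].
\]

\begin{Lemma}\label{L:rate}
Let $U$ be of the form (\ref{Ito}), and put $\kappa_t=(F(t,U_t,\vartheta_t,0)+\upsilon_t)_+$. Then
\begin{equation}\label{LS}
dK_t^{m,-}\le\kappa_t1_{\{Y_t^m=U_t\}}\,dt .
\end{equation}
Moreover, with a constant $C$ depending only on $T$, $\lambda(A)$ and $C_F$,
\[
0\le Y_t^{n,m}-Y_t^m\le\frac Cn\,\Nc_t(\kappa)^{1/2},\qquad n\ge1,\ m\ge0,\ 0\le t\le T.
\]
\end{Lemma}

\pf Apply Lemma \ref{L:contact} to $U-Y^m$. Almost everywhere on $\{Y^m_-=U_-\}$ we have $Z^m=\vartheta$ and $L^m\le0$, hence $F_m(t,Y_t^m,Z_t^m,L_t^m)\le F(t,U_t,\vartheta_t,0)$. On the same set, the measure $(\upsilon_t+F_m(t,Y_t^m,Z_t^m,L_t^m))dt-dK_t^{m,-}$ is nonnegative. This set carries $dK^{m,-}$, and (\ref{LS}) follows.

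Let $(D,\zeta,\Lambda)=(Y^{n,m}-Y^m,Z^{n,m}-Z^m,L^{n,m}-L^m)$. Since $D\ge0$, we have $-\Lambda\le D_-$ a.e.\ by (\ref{comp}). Define
\[
\theta=n1_{\{Y^m=U\}},\qquad\beta=C_F1_{\{\zeta\ne0\}}\zeta/|\zeta|,\qquad\nu=(C_\gamma+m)1_{\{\Lambda>0\}}+1_{\{\Lambda\le0\}}.
\]
Then $n(Y^{n,m}-U)_+\ge\theta D$ and $(C_\gamma+m)(\Lambda)_+\le\nu\Lambda+D_-$. Together with (\ref{LS}), and with $c=C_F+\lambda(A)$, this gives
\[
dD_s\ge\Big((\theta_s-c)D_s-\frac{\theta_s\kappa_s}n\Big)ds+\zeta_s(dW_s-\beta_sds)+\int_A\Lambda_s(a)\big(\mu(ds,da)-\nu_s(a)\lambda(da)ds\big).
\]
Multiply by $\exp(\int_t^s(c-\theta_r)dr)$ and use $D_T=0$:
\[
D_t\le\frac{e^{cT}}n\,\E^{\nu,\beta}\Big[\int_t^Te^{-\int_t^s\theta_rdr}\theta_s\kappa_s\,ds\,\Big|\,\Fc_t\Big]\le\frac{e^{cT}}n\,\E^{\nu,\beta}\big[\|\kappa\|_t\,\big|\,\Fc_t\big].
\]
The density of $\P^{\nu,\beta}$ with respect to $\P^\nu$ is $\Ec(\int\beta\,dW)$, and $W$ is a $\P^\nu$-Brownian motion. By the Cauchy-Schwarz inequality, the last conditional expectation is at most $e^{C_F^2T/2}\Nc_t(\kappa)^{1/2}$. \ep

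\begin{Theorem}\label{T:order}
Under {\bf (H1)}, there is a constant $C$ such that, for $0<t\le T$ and $n\ge1$,
\[
\E\,\Nc_t(\kappa)\le\frac Ct,\qquad\Big\|\sup_m|Y_t^{n,m}-Y_t^m|\Big\|_{L^2}\le\frac C{n\sqrt t}.
\]
For every $t>0$, $Y_t^{n,m}$ converges almost surely to the minimal solution $Y_t$ as $\min(n,m)\to\infty$. In particular, $\hat Y_t=Y_t$.
\end{Theorem}

\pf A conditional expectation under $\P^\nu$ given $\Fc_t$ depends only on the restriction of $\nu$ to $(t,T]$. Two such restrictions can be pasted along an event of $\Fc_t$, so the family defining $\Nc_t(\psi)$ is directed upwards. Therefore
\[
\E\,\Nc_t(\psi)=\sup\big\{\E^\nu\|\psi\|_t^2:\ \nu\in\Vc,\ \nu=1\text{ on }[0,t]\big\},
\]
and this is nonincreasing in $t$. For the processes in {\bf (H1)}, it follows that
\[
t\,\E\,\Nc_t(\psi^k)\le\int_0^T\E\,\Nc_s(\psi^k)\,ds\le C .
\]
By the proof of Lemma \ref{L:HM}(iii), convex combinations of the $\psi^k$ converge a.e.\ to $\psi=(U,\upsilon,\vartheta,F(\cdot,0,0,0))$. The functional $\E\,\Nc_t$ is convex, and by Fatou's lemma it is lower semicontinuous along a.e.\ convergent sequences. Hence $\E\,\Nc_t(\psi)\le C/t$. Since $\kappa\le C|\psi|$, the first estimate follows. Lemma \ref{L:rate} and the convergence $Y^m\uparrow Y$ give the rest. \ep

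\subsection{The dual game}

In this subsection, $F$ does not depend on $(y,z,\ell)$. Let $\Theta_n$ be the set of progressively measurable processes with values in $[0,n]$, and $\Theta=\bigcup_n\Theta_n$. Let $\bar\Theta\supset\Theta$ be the set of nonnegative progressively measurable processes whose paths are almost surely bounded on $[0,T]$. Fix $t$, and write $\Gamma_s=\exp(-\int_t^s\theta_r\,dr)$. The payoff of the dual game of \cite{CCP} is
\[
G_t(\nu,\theta)=\E^\nu\Big[\Gamma_T\,\xi+\int_t^T\Gamma_s\big(F(s)+\theta_sU_s\big)ds\,\Big|\,\Fc_t\Big].
\]
It is well defined for $\theta\in\bar\Theta$, because $\int_t^T\Gamma_s\theta_s\,ds\le1$.

\begin{Theorem}\label{T:game}
Suppose that $(\xi,F,U)$ admits a solution, and let $Y$ be the minimal one. Then, for $0\le t\le T$,
\begin{equation}\label{value}
Y_t=\esssup_{\nu\in\Vc}\essinf_{\theta\in\Theta}G_t(\nu,\theta)=\esssup_{\nu\in\Vc}\essinf_{\theta\in\bar\Theta}G_t(\nu,\theta)=\essinf_{\theta\in\bar\Theta}\esssup_{\nu\in\Vc}G_t(\nu,\theta).
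\end{equation}
If $U$ is of the form (\ref{Ito}) and $\Nc_t(\kappa)<\infty$ almost surely, then also
\begin{equation}\label{valueb}
Y_t=\essinf_{\theta\in\Theta}\esssup_{\nu\in\Vc}G_t(\nu,\theta).
\end{equation}
In particular, (\ref{valueb}) holds under {\bf (H1)} for every $t>0$.
\end{Theorem}

\pf We may assume $t<T$. By dominated convergence, $G_t(\nu,\theta\wedge n)\to G_t(\nu,\theta)$ for $\theta\in\bar\Theta$. This gives the second equality in (\ref{value}).

\emph{Step 1. A bound for the controller.} Let $m\ge1$, $\eps\in(0,1)$ and $\nu^\eps=m1_{\{L^m>0\}}+\eps1_{\{L^m\le0\}}$, as in \cite{CCP}. Then $m(L^m)_+-\nu^\eps L^m\le\eps|L^m|$. The product rule for $\Gamma Y^m$ and the inequality $Y^m\le U$ give, for all $\theta\in\bar\Theta$,
\[
Y_t^m\le G_t(\nu^\eps,\theta)+\eps\,\E^{\nu^\eps}\Big[\int_t^T\!\!\int_A|L^m_s(a)|\,\lambda(da)ds\,\Big|\,\Fc_t\Big].
\]
By the Cauchy-Schwarz inequality, the last conditional expectation has an almost surely finite bound independent of $\eps$. Letting $\eps\to0$ and then $m\to\infty$, we obtain
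\begin{equation}\label{lower}
V_t\le\esssup_{\nu\in\Vc}\essinf_{\theta\in\bar\Theta}G_t(\nu,\theta).
\end{equation}
This step does not use the existence of a solution.

\emph{Step 2. A bound for the stopper.} Since $L\le0$ and $K^+$ is nondecreasing, the product rule for $\Gamma Y$ gives, for all $\nu\in\Vc$ and $\theta\in\bar\Theta$,
\begin{equation}\label{upper}
G_t(\nu,\theta)\le Y_t+\E^\nu\Big[\int_t^T\Gamma_s\theta_s(U_s-Y_s)\,ds+\int_{(t,T]}\Gamma_s\,dK_s^-\,\Big|\,\Fc_t\Big].
\end{equation}
If $U$ is of the form (\ref{Ito}), then (\ref{LS}) gives $dK^-\le\kappa1_{\{Y=U\}}ds$. For $\theta=n1_{\{Y=U\}}$, the right-hand side of (\ref{upper}) is then at most $Y_t+\Nc_t(\kappa)^{1/2}/n$. Together with (\ref{lower}), this proves (\ref{valueb}).

\emph{Step 3. Discounting ahead of $K^-$.} In the general case, fix $\eps>0$, and for $i\ge1$ let
\[
\rho_i=\inf\{s\in[t,T]:K^-_s-K^-_t\ge i\eps\},\qquad\inf\emptyset=\infty .
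\]
This is a predictable stopping time, and $\rho_i>t$. On $\{\rho_i\le T\}$, the measure $dK^-$ charges every interval $(\rho_i-\delta,\rho_i]$. By (\ref{Sko}) and the left-continuity of $U_--Y_-$, we have $U_{\rho_i-}=Y_{\rho_i-}$ there.

Let $(\rho_{i,l})_{l\ge1}$ be a sequence announcing $\rho_i$, with $t\le\rho_{i,l}<\rho_i$. After discarding its first terms, we may assume that $\P(\rho_{i,1}\le T<\rho_i)\le2^{-i}$. Choose constants $\delta_{i,l}>0$ such that $\P(\rho_{i,l}+\delta_{i,l}\ge\rho_i)\le2^{-l}$, and put
\[
\tilde\theta^i_s=1_{\{s<\rho_i,\ U_s-Y_s\le\eps\}}\sum_{l\ge1}\delta_{i,l}^{-1}\,1_{(\rho_{i,l},\,\rho_{i,l}+\delta_{i,l}]}(s),\qquad 0\le s\le T.
\]
Each path of $\tilde\theta^i$ is bounded on compact subsets of $[0,\rho_i)\cap[0,T]$. On $\{\rho_i\le T\}$, by the Borel-Cantelli lemma, all but finitely many of the intervals in the sum lie in a left neighbourhood of $\rho_i$ on which $U-Y\le\eps$. So $\int_t^{\rho_i}\tilde\theta^i_s\,ds=\infty$ on this event.

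Let $\theta^i$ be $\tilde\theta^i$, set to zero once its integral has reached $1$. Then $\theta^i\in\bar\Theta$, and $\int_t^{\rho_i}\theta^i_s\,ds=1$ on $\{\rho_i\le T\}$. Since
\[
\sum_i\P(\rho_{i,1}\le T)\le1+\E K_T^-/\eps<\infty,
\]
almost surely only finitely many $\theta^i$ are nonzero. Thus $\theta=\sum_i\theta^i$ belongs to $\bar\Theta$. It vanishes where $U-Y>\eps$, and it satisfies $\Gamma_s\le\exp(1-(K_s^--K_t^-)/\eps)$. The two integrals in (\ref{upper}) are therefore at most $\eps$ and $\int_0^\infty e^{1-y/\eps}dy=e\eps$. Hence $G_t(\nu,\theta)\le Y_t+(1+e)\eps$ for every $\nu\in\Vc$. Together with (\ref{lower}), this proves (\ref{value}). \ep

The restriction to $t>0$ in Theorem \ref{T:order} and in the last assertion of Theorem \ref{T:game} cannot be removed.

\begin{Proposition}\label{P:gap}
There are bounded data, with $F=0$, which satisfy {\bf (H0)} and {\bf (H1)}, and for which
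\[
Y_0=\sup_{\nu\in\Vc}\inf_{\theta\in\Theta}G_0(\nu,\theta)=0,\qquad\hat Y_0=\inf_{\theta\in\Theta}\sup_{\nu\in\Vc}G_0(\nu,\theta)=1 .
\]
\end{Proposition}

\pf Take $T=2$, $\xi=1$ and $F=0$. With $\tau=T_1\wedge1$, $w=\tau^{1/4}$ and $\varphi(r)=\sin^2(\pi r)1_{[0,1]}(r)$, let
\[
U_t=1-\varphi\big((t-\tau)/w\big).
\]
The constant process $1$ gives {\bf (H0)}. The barrier is adapted, has $C^1$ paths, and satisfies $U_T=1$. Its derivative $\upsilon$ obeys $\sup_s|\upsilon_s|^3\le C(\tau\wedge t)^{-3/4}$ for every $t>0$. This bound is $\Fc_t$-measurable and integrable for $d\P\otimes dt$. So {\bf (H1)} holds with $U^k=U$ and $p=3$.

The process $U_t1_{\{t\ge\tau+w/2\}}$ is continuous and nondecreasing, lies below $U$, and increases only where it equals $U$. With $Z=L=0$, it solves the reflected BSDE with generator $F_m$ for every $m$. Hence $Y_0=0$, and (\ref{value}) gives the first pair of equalities.

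For $\theta\in\Theta_n$, we have
\[
1\ge G_0(\nu,\theta)=1-\E^\nu\int_0^T\Gamma_s\theta_s(1-U_s)\,ds\ge1-n\,\E^\nu w .
\]
For $\nu\equiv m$, the time $T_1$ has rate $m\lambda(A)$, so that $\E^\nu w\le(m\lambda(A))^{-1/4}$. Thus $\sup_\nu G_0(\nu,\theta)=1$ for every $\theta\in\Theta$. Finally, Proposition 4.1(i) of \cite{CCP} states that $Y_0^{n,m}=\sup_{\nu\in\Vc_m}\inf_{\theta\in\Theta_n}G_0(\nu,\theta)$. Hence $\lim_mY_0^{n,m}=1$ for every $n$. \ep

\begin{Remark}
{\rm Without {\bf (H1)}, the gap can persist on an interval. Let $N_t=\mu([0,t]\times A)$, and take $\tau=1$ and $w=1/(1+N_1)$ in the preceding example. Then {\bf (H0)} and {\bf (HM)} hold. The same computation, conditioned on $\Fc_t$, gives $Y_t=0$ and $\hat Y_t=1$ for all $t<1$.}
\end{Remark}

\section{The Markovian framework}

Let $b$ and $\sigma$ be Lipschitz, and consider the regime-switching diffusion of \cite{CCP},
\[
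dX_t=b(X_t,I_t)\,dt+\sigma(X_t,I_t)\,dW_t,\qquad dI_t=\int_A(a-I_{t-})\,\mu(dt,da),
\]
started from a point of $\R^d\times A$. Since $I$ is bounded and $W$ is a Brownian motion under each $\P^\nu$,
\begin{equation}\label{moments}
\E^\nu\Big[\sup_{t\le s\le T}|X_s|^p\,\Big|\,\Fc_t\Big]\le C_p(1+|X_t|^p),\qquad\nu\in\Vc,\ p\ge2 .
\end{equation}
Take $\xi=g(X_T)$, $F(t,y,z,\ell)=f(X_t,I_{t-},y,z)$ and $U_t=u(t,X_t)$. Here $g$, $f$ and $u$ are continuous, $f$ is uniformly Lipschitz in $(y,z)$, the functions $g$, $f(\cdot,\cdot,0,0)$ and $u$ have polynomial growth, and $g\le u(T,\cdot)$. By Lemma \ref{L:HM}(ii), {\bf (HM)} means that $u(\cdot,X)\in\Hd$.

\begin{Proposition}\label{P:Markov}
{\rm (i)} If $u(t,x)=u_1(x)-u_2(x)$, where $u_1$ and $u_2$ are convex with polynomial growth, then there is a minimal solution.

\noindent{\rm (ii)} If $u$ is uniformly continuous, then the barrier $u(t,X_t)-\delta N_t$ satisfies {\bf (HM)} for every $\delta>0$.

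\noindent{\rm (iii)} If $u$ is uniformly continuous, then $\hat Y_t=V_t$ for all $t\in[0,T]$, whether or not a solution exists.
\end{Proposition}

\pf (i) The mollifications of $u_i$ are convex, and their gradients have a common polynomial bound. It\^o's formula and a passage to the limit show that $u_i(X_t)+C\int_0^t(1+|X_s|^r)ds$ is a submartingale for suitable $C$ and $r$. A submartingale in $\Sd$ has a square-integrable Doob-Meyer decomposition. Hence $U\in\Hd$.

(ii) By mollification, there is a smooth $u'$, with bounded first and second derivatives, such that $u\le u'\le u+\delta$. Then $S_t=u'(t,X_t)-\delta-\delta N_t$ has the properties required in {\bf (HM)}.

(iii) Let primes refer to the barrier $u'(t,X_t)$. It is of the form (\ref{Ito}), and $\Nc_t(\kappa')<\infty$ for all $t$ by (\ref{moments}). Lemma \ref{L:comparison}(i) gives $Y^{n,m}\le Y'^{\,n,m}$ and $Y'^{\,m}_t\le Y^m_t+\delta e^{C_F(T-t)}$. By Lemma \ref{L:rate}, $V_t\le\hat Y_t\le V_t+\delta e^{C_FT}$. Let $\delta\to0$. \ep

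Part (i) covers call and put payoffs, and $\max_ix_i$. By Lemma \ref{L:HM}(iii), these violate {\bf (H1)} as soon as a nonzero local time appears. Part (ii) provides barriers that satisfy {\bf (HM)} and are not semimartingales: take for $u$ a continuous function of $t$ alone, of infinite variation.

We end by showing that (i) is sharp for the controller-and-stopper game itself, where $u=g$ and the generator is fixed. The last part of the proof is the classical argument identifying the semimartingale functions of Brownian motion, see \cite{CJPS}.

\begin{Proposition}\label{P:DC}
Let $d=q=1$, $A=[0,1]$, and let $\lambda$ be Lebesgue measure. Take $b=0$, $\sigma(x,a)=a$, $(X_0,I_0)=(0,1)$, $f=0$, and $u=g$ Lipschitz with compact support. Then {\bf (H0)} holds, and a solution exists if and only if $g$ is a difference of two convex Lipschitz functions.
\end{Proposition}

\pf Condition {\bf (H0)} holds because $\xi$ is bounded and $F=0$. Sufficiency is Proposition \ref{P:Markov}(i).

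For the converse, we first compute $V$. If $C_g$ is the Lipschitz constant of $g$, Doob's inequality gives, for every $\theta\in\bar\Theta$,
\[
G_t(\nu,\theta)\ge g(X_t)-2C_g\,\E^\nu\Big[\int_t^TI_s^2\,ds\,\Big|\,\Fc_t\Big]^{1/2}.
\]
Take $\nu(a)=\eps^{-2}1_{\{a\le\eps\}}+1_{\{a>\eps\}}$. Jumps then occur at rate at least $1/\eps$, and each mark exceeds $\eps$ with probability at most $\eps$. The conditional expectation is thus at most $\eps+T(\eps^2+\eps)$. By (\ref{lower}), $V_t=g(X_t)$.

If a solution exists, Theorem \ref{T:fixed} now shows that $g(X)\in\Hd$. With $\delta=T/n$ and $t_i=i\delta$, it follows that
\[
\sup_n\sum_{i<n}\E\Big|\E\big[g(X_{t_{i+1}})-g(X_{t_i})\,\big|\,\Fc_{t_i}\big]\Big|<\infty .
\]
We have $X=W$ up to $T_1$. So on $\{T_1>t_i\}$ the conditional expectation differs from $(P_\delta g-g)(W_{t_i})$ by at most $2\delta\sup|g|$, where $(P_\delta)$ is the heat semigroup. This event is independent of $W$ and has probability at least $e^{-T}$. For $t_i\ge T/2$, the densities of the $W_{t_i}$ are uniformly bounded below on each compact set. Hence $(P_\delta g-g)/\delta$ is bounded in $L^1_{\rm loc}(\R)$.

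Its limit in the sense of distributions is $g''/2$. So $g''$ is a finite signed measure with compact support, and $g(x)=\int(x-y)_+\,g''(dy)$ is a difference of two convex Lipschitz functions. \ep

\section{Conclusion}

The reflected BSDE with nonpositive jumps is solvable for all terminal conditions and generators exactly when a square-integrable semimartingale separates the barrier from the values that the barrier can take after a jump. Moment bounds that are uniform in the jump intensity play no role in existence. They matter for the order of the penalization limits, and for the value of the game with uniformly bounded discount rates.

Two questions remain. For unbounded barriers, we have not determined the exact condition when only data satisfying {\bf (H0)} are allowed. Also, the counterexample of Proposition \ref{P:DC} uses a degenerate diffusion. For a fixed Markovian generator and uniformly elliptic coefficients, it would be useful to express the criterion of Theorem \ref{T:fixed} as a regularity condition on $u$.

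\appendix

\section{It\^o-Tanaka inequalities and comparison results}

Let $D\in\Hd$ be as in (\ref{H2}), and let $\tau\le\rho\le T$ be stopping times. Let $\phi$ be convex, with a Lipschitz derivative. Apply the Meyer-It\^o formula \cite[Section IV.7]{Pro} to $\phi(D)$, drop the nonnegative terms due to the jumps of $B$, and take expectations. This gives
\begin{multline}\label{ItoIneq}
\E\phi(D_\tau)+\E\int_\tau^\rho\Big(\frac12\phi''(D_s)|\zeta_s|^2+\int_A\big[\phi(D_s+\Lambda_s(a))-\phi(D_s)\big]\lambda(da)\Big)ds\\
\le\E\phi(D_\rho)-\E\int_{(\tau,\rho]}\phi'(D_{s-})\,dB_s .
\end{multline}
By Tanaka's formula \cite[Section IV.7]{Pro}, the process $(D)_+-\int_0^\cdot1_{\{D_{s-}>0\}}dD_s$ is nondecreasing. In particular,
\begin{equation}\label{Tanaka}
\int_{(0,\rho]}1_{\{D_{s-}>0\}}\,dD_s\le(D_\rho)_+ .
\end{equation}
The following lemma adapts to jumps an argument of \cite{EK}.

\begin{Lemma}\label{L:contact}
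If $D\in\Hd$ is nonnegative, then $\zeta=0$ and $\Lambda\ge0$ a.e.\ on $\{D_-=0\}$, and $1_{\{D_-=0\}}dB$ is a nonnegative measure.
\end{Lemma}

\pf The occupation times formula gives $\int_0^T1_{\{D_{s-}=0\}}|\zeta_s|^2ds=0$. By (\ref{comp}), $D_-+\Lambda\ge0$ a.e. Since $(D)_+=D$, Tanaka's formula shows that $\int_0^\cdot1_{\{D_{s-}=0\}}dD_s$ is nondecreasing. Away from the finitely many $T_k\le T$, the associated measure is $1_{\{D_-=0\}}dB$. The claim follows because $dB$ has no atom at any $T_k$. \ep

Part (i) of the next lemma is a variant of the comparison theorems in Appendix A of \cite{CCP}.

\begin{Lemma}\label{L:comparison}
Let $(\xi,F,U)$ be data, and let $(Y,Z,L,K^-)$ satisfy (\ref{BSDE}) and (\ref{Sko}) with $K^+=0$. Let $(Y',Z',L',K'^+,K'^-)$, in the same spaces, satisfy (\ref{BSDE}) with the generator $F$ and a terminal condition $\xi'\ge\xi$. Suppose that $dK'^-$ is carried by $\{Y'_-\ge U_-\}$.
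\begin{itemize}
\item[\rm(i)] We have $Y\le Y'$. This also holds without a barrier, that is, when $K^-=K'^-=0$.
\item[\rm(ii)] If moreover $Y'\le U$, then $dK^-\le dK'^-$.
\end{itemize}
\end{Lemma}

A larger generator in the second equation is covered, since the excess can be added to $K'^+$.

\medskip

\pf (i) Apply (\ref{ItoIneq}) on $[t,T]$ to $D=Y-Y'$ and $\phi(x)=(x)_+^2$, with $\zeta=Z-Z'$ and $\Lambda=L-L'$. The measure $dK'^-$ is carried by $\{D_-\le0\}$, where $\phi'(D_-)=0$. By (\ref{mono}),
\[
-\phi'(D_{s-})\,dB_s\le2(D_s)_+\Big(C_F(|D_s|+|\zeta_s|)+C_\gamma\int_A(\Lambda_s(a))_+\lambda(da)\Big)ds .
\]
Now $2C_F(D)_+|\zeta|\le C_F^2\phi(D)+\frac12\phi''(D)|\zeta|^2$, and $2C_\gamma(D)_+(\Lambda)_+\le C_\gamma^2\phi(D)+\phi(D+\Lambda)$. As $\phi(D_T)=0$, we obtain $\E\phi(D_t)\le C\int_t^T\E\phi(D_s)\,ds$. Gronwall's lemma gives $D\le0$.

(ii) Apply Lemma \ref{L:contact} to $D=Y'-Y\ge0$, for which
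\[
dB_s=\big(F(s,Y_s,Z_s,L_s)-F(s,Y'_s,Z'_s,L'_s)\big)ds-dK'^+_s+dK'^-_s-dK^-_s .
\]
Almost everywhere on $\{D_-=0\}$ we have $Y=Y'$, $Z=Z'$ and $L\le L'$. There the first term is nonpositive, by (\ref{mono}). Hence $1_{\{D_-=0\}}dK^-\le dK'^-$. Finally, $dK^-$ is carried by $\{Y_-=U_-\}$, which is contained in $\{D_-=0\}$ because $Y\le Y'\le U$. \ep

\end{document}
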